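# Exact design-based inference for latent subgroups

Claude

*Autonomous unpublished manuscript*

## Abstract

With a binary instrumental variable (IV), a constant treatment effect among compliers can be tested exactly, because the hypothesis supplies the missing outcomes. Multi-valued IVs identify effects in other latent subgroups, such as the switchers of a nested IV, where the corresponding hypothesis supplies too little for a Fisher randomization test. We show that exact inference is still possible, and we determine when. For every discrete IV model, every subgroup with a point-identified average effect, and every finely stratified design, we construct a p-value that is exactly uniform at every sample size when the effect is constant in that subgroup. Outcomes may be unbounded, effects outside the subgroup arbitrary, and the IV arbitrarily weak. Under moment conditions this p-value is asymptotically equal to the usual studentized one, so exactness costs no first-order power. A modification is valid in finite samples under biased randomization. Conversely, exact tests have nontrivial power only if some weighted effect in the subgroup is identified. This follows from a characterization of all exactly testable hypotheses about individual units. We also show that additivity of two factors has no nontrivial exact test for real outcomes, and that exact tests of a zero sample average effect on a binary outcome have power at most twice their level.

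## 1 Introduction

### 1.1 Exact inference with an instrumental variable

A randomization test needs neither an outcome model nor a large sample. Its usual justification is imputation: the null hypothesis reveals what would have been observed under other assignments. Imbens and Rosenbaum (2005) brought this argument to IV analysis. If every complier has effect $\lambda_0$, then the outcome minus $\lambda_0$ times the treatment does not depend on a binary IV, and Fisher's test applies however weak the IV is. Aronow, Chang and Lopatto (2024) showed that a studentized version is also asymptotically valid for the average complier effect.

Extensions of Fisher's argument generally keep imputation. They condition on an event on which the relevant outcomes are known (Zhang and Zhao, 2023), maximize over unknown features of the population (Nolen and Hudgens, 2011), or add an artificial sharp hypothesis (Wu and Ding, 2021). For binary outcomes, Sudijono, Dobriban and Tchetgen Tchetgen (2026) proved that several Fisher tests remain valid under a zero average effect. Dutz and Zhang (2025) characterized the hypotheses that admit tests based on group invariance.

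### 1.2 Nested IV: a hypothesis that imputes too little

In the nested IV model of Wang et al. (2024), an encouragement has a weak version $(0_a,1_a)$ and a strong version $(0_b,1_b)$. There are no defiers, and everyone who complies with the weak version complies with the strong one. *Switchers* comply only with the strong version. Chen, Li, Harhay and Zhang (2025) developed design-based tests for their average effect in a pair-of-pairs design, with and without hidden bias. The guarantees for those tests are asymptotic.

Assuming a constant effect among switchers does not restore imputation. Consider a participant who takes the assigned treatment. She may comply under both versions, with an unrestricted effect. She may instead be an always-taker under one version and a never-taker under the other, again with an unrestricted effect. The hypothesis therefore determines none of her three missing outcomes. Similar difficulties arise in factorial experiments with noncompliance (Blackwell and Pashley, 2023) and with unordered treatments (Heckman and Pinto, 2018).

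### 1.3 A framework for exact inference without imputation

This paper makes three contributions.

First, we show that exact inference is available for every identified subgroup in every finely stratified design, at no first-order cost (Theorems 1 and 2). A finite-sample sensitivity analysis follows (Theorem 3). We know of no earlier finite-sample test of this kind, with unrestricted outcomes, for subgroups that cannot be isolated by comparing two IV values.

Second, we characterize the hypotheses about individual units that can be tested exactly, and the alternatives that such tests can detect (Theorem 4). For latent subgroups, exact testability turns out to be equivalent to identification (Theorem 5).

Third, we show that two natural weakenings of these hypotheses do not admit useful exact tests (Theorem 6).

Several ingredients have predecessors. The identification criterion is due to Goff (2024). Theorem 4 is a design-based relative of Hoeffding's (1977) description of unbiased estimators of zero, and of the convex-hull criterion for testability in Kraft (1955). For the mean of bounded scalar observations, Schlag (2008) used random rounding, and Martinez-Taboada and Ramdas (2026) gave an asymptotically efficient betting test. Orabona (2026), building on Zhu and Duchi (2026), gave a test of exact size that is efficient for identically distributed data. Our Theorem 1 uses a different construction, which handles vectors, growing bounds and heterogeneous strata. It was suggested by the weighted sums of exponential variables in Gaffke's (2005) test and its analysis by Vlassis and Thomas (2026).

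Sections 2 and 3 set out the designs and estimands. Section 4 contains the results, Section 5 applies them to nested and factorial IVs, and Section 6 discusses their limits. All proofs not given in the text are in Supplemental Material A.

## 2 Study design

### 2.1 Finely stratified designs

There are $N$ units, indexed by $u$, and an IV with values in a finite set $\mathcal Z$. A *design* is a probability law for $(Z_1,\dots,Z_N)$ that does not depend on the potential outcomes. Our impossibility results hold for every design. Our constructions use the following structure.

**Assumption 1 (Finely stratified design).** The units form $I\ge2$ strata, each of size at most $\bar n$. The assignment vectors $\boldsymbol Z_1,\dots,\boldsymbol Z_I$ of the strata are independent, with known laws $\pi_1,\dots,\pi_I$. For every $u$ and $z$, $p_u(z)=\Pr(Z_u=z)\ge p_0>0$. The constants $\bar n$ and $p_0$ do not depend on $I$.

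In the pair-of-pairs design, each stratum holds two pairs. One fair coin decides which pair receives version $a$, and further coins decide who is encouraged within each pair. Thus $\bar n=4$ and $p_u(z)=1/4$.

Independent assignment is the case $\bar n=1$. Complete randomization with $n_zI$ units in arm $z$, for fixed integers $n_z$, is also covered. Split each arm at random into $I$ groups of size $n_z$, merge one group from each arm into a stratum, and condition on the strata.

### 2.2 Valid and exact tests

A *test* is a measurable function $\varphi$ of the data with values in $[0,1]$, read as a probability of rejection. Its *power* at a finite population is $E\varphi$ under the design. Fix $\alpha\in(0,1)$.

**Definition 1.** A test is *valid* if its power is at most $\alpha$ at every population satisfying the null hypothesis. It is *exact* if its power equals $\alpha$ at every such population.

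Fisher's test with ties broken at random is exact in this sense. An exactly uniform p-value always needs auxiliary randomization, because a design has finite support.

## 3 Notation and causal estimands

### 3.1 Potential outcomes; response types; identification

Treatments lie in a finite set $\mathcal D$, and we compare two of them, labeled $1$ and $0$. Unit $u$ has a *response type* $g_u:\mathcal Z\to\mathcal D$ and real potential outcomes $r_u(d)$. We observe $Z_u$, $D_u=g_u(Z_u)$ and $R_u=r_u(D_u)$. This notation incorporates no interference and the exclusion restriction.

An *IV model* is a set $\mathcal G$ of permitted types. A *latent subgroup* is a nonempty set $\mathcal C\subseteq\mathcal G$, and its *members* are the units with $g_u\in\mathcal C$. With $\tau_u=r_u(1)-r_u(0)$, consider

$$
\begin{aligned}
H_F&:\ \tau_u=\lambda_0\ \text{ for every member},\\
H_B&:\ \tau_u\le\lambda_0\ \text{ for every member},\\
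H_N&:\ \textstyle\sum_{u:\,g_u\in\mathcal C}(\tau_u-\lambda_0)=0 .
\end{aligned}
$$

These are the subgroup versions of Fisher's null, the bounded null of Caughey et al. (2023), and Neyman's null. None restricts the outcomes of nonmembers. Define adjusted outcomes $y_u(d)=r_u(d)-\lambda_0\mathbb 1\{d=1\}$ and $Y_u=y_u(D_u)$.

**Definition 2.** A *weight system* is a function $w$ on $\mathcal Z\times\mathcal D$, zero unless $d\in\{0,1\}$, such that for every $g\in\mathcal G$,

$$
\sum_{z:\,g(z)=1}w(z,1)=-\sum_{z:\,g(z)=0}w(z,0)=:\ell(g).
$$

Let $\mathcal L$ be the linear space of functions $\ell$ that arise in this way and vanish outside $\mathcal C$. The subgroup is *identified* if $\mathbb 1_{\mathcal C}\in\mathcal L$.

Goff (2024, Theorems 1 and 2 and Proposition 1) shows that $\mathbb 1_{\mathcal C}\in\mathcal L$ is necessary and sufficient for the subgroup's average effect to be point identified without restrictions on outcomes.

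For switchers, take $w(z,d)=w(z)$ equal to $+1$ at $1_b$ and $0_a$, and to $-1$ at $1_a$ and $0_b$. Then $\ell(g)=\{g(1_b)-g(0_b)\}-\{g(1_a)-g(0_a)\}$, which is the indicator of a switcher.

### 3.2 A cancellation identity

Grouping the values of $z$ by the treatment they induce gives the following.

**Proposition 1.** For every weight system, every unit and every function $f$,

$$
\sum_{z\in\mathcal Z}w\big(z,g_u(z)\big)\,f\big(y_u(g_u(z))\big)=\ell(g_u)\,\{f(y_u(1))-f(y_u(0))\}. \tag{1}
$$

Averaged over a population, (1) is the familiar argument that identifies a subgroup's outcome distributions (Abadie, 2002; Goff, 2024). We use it one unit at a time. If $\ell\in\mathcal L$ and $H_F$ holds, the right side is zero for every unit and *every* $f$. In particular, $f$ may be bounded even when the outcomes are not.

**Corollary 1.** In the nested IV model, let the $Z_u$ be independent and uniform on the four IV values. Under $H_F$ for switchers, the signs $w(Z_u)$ are independent fair coins, independent of $(Y_1,\dots,Y_N)$. Hence every two-sample permutation test comparing arms $\{1_b,0_a\}$ with arms $\{1_a,0_b\}$ is exact when ties are broken at random.

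Indeed, (1) gives $E\{w(Z_u)f(Y_u)\}=0$ for all $f$, and the units are independent.

This argument fails in the pair-of-pairs design. Suppose a pair holds an always-complier and a unit who is treated only under version $a$. The first outcome can reveal who was encouraged and the second can reveal the version, so together they reveal both signs. General designs need another device.

## 4 Exact design-based inference

### 4.1 An exact pivot

Let $X$ be a weighted sum of independent exponential variables, with distribution function $F$. Deleting a term with coefficient $v$ changes $F$ to $F+vF'$, which is affine in $v$. If $v$ is a mean-zero observation, the deletion therefore leaves the law of $X$ unchanged on average. If the observations use up nearly all the terms, what remains is nearly constant and reveals their sum.

The following procedure implements this idea. Its input is scores $V_1,\dots,V_I\in[-b,b]^\nu$, where $b\ge1$ is known. Put $\delta=I^{-1/(3\nu+9)}$ and $m=\lceil\delta I\rceil$.

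1. **Rounding.** Let $\mathcal A_1$ consist of $0$ and $\pm b(1+\delta)^{-j}$ for $0\le j\le J$, where $J$ is the least integer with $b(1+\delta)^{-J}\le\delta$. Independently round each coordinate of each $V_i$ to a neighboring point of $\mathcal A_1$, preserving its mean. Call the result $\xi_i$. Let $\mathcal A=\mathcal A_1^\nu\setminus\{0\}$.

2. **Stock.** Order the strata uniformly at random and call the first $m$ the pilot. For $v\in\mathcal A$, let $K_v$ count the pilot strata with $\xi_i=v$, and set
$$
k_v=2+\left\lceil \frac{I\,(K_v+\delta^{-1}\log I)}{(1-\delta)m}\right\rceil .
$$

3. **Depletion.** Starting from the counts $k=(k_v)$, visit the other strata in order. Before each visit, stop if some count is below $2$. Otherwise reduce the count of $\xi_i$ by one, doing nothing if $\xi_i=0$. Call the final counts $k^*$.

4. **Output.** For counts $k'$, let $X(k')=\sum_{v\in\mathcal A}\sum_{j=1}^{k'_v}vE_{vj}$, with independent standard exponentials $E_{vj}$. Draw $X^*$ from the law of $X(k^*)$.

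When $\nu=1$, report $P=F_k(X^*)$, where $F_k$ is the distribution function of $X(k)$. For any $\nu$, let $\mu$ and $\Omega$ be the mean and covariance of $X(k)$. Report $P^\chi$, the probability that $|\Omega^{-1/2}(X(k)-\mu)|$ exceeds the observed $|\Omega^{-1/2}(X^*-\mu)|$.

Write $S=\sum_iV_i$ and $A=\sum_iV_iV_i^\top$. When $\nu=1$, let

$$
T=\bar V\Big/\Big\{\tfrac1{I(I-1)}\textstyle\sum_i(V_i-\bar V)^2\Big\}^{1/2}
$$

be the usual studentized statistic, taken as $\pm\infty$ if the denominator vanishes.

**Theorem 1 (Exact pivot).**

(a) If $E(V_i\mid V_j,\,j\ne i)=0$ for every $i$, then $P$ and $P^\chi$ are exactly uniform on $(0,1)$. If $\nu=1$ and these conditional means are nonpositive, then $\Pr(P\le\alpha)\le\alpha$.

(b) Fix $M$. Consider any fixed scores with $\sum_i|V_i|^4\le MI$, smallest eigenvalue of $A$ at least $I/M$, and $b\le MI^{1/3}$. With expectations over the auxiliary randomization only,

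$$
E\big|P-\{1-\Phi(T)\}\big|\le C\eta^{1/2},\qquad
E\big|P^\chi-\Pr(\chi^2_\nu\ge S^\top A^{-1}S)\big|\le C\eta^{1/2}.
$$

Here $\eta=\delta(\log I)^\nu\to0$, and $C$ depends only on $M$ and $\nu$.

Part (b) concerns a single data set. It applies equally under null hypotheses and alternatives.

### 4.2 Inference under the randomization assumption

Let $\mathcal C$ be identified, and let $w$ be a weight system with $\ell=\mathbb 1_{\mathcal C}$. Fix $B_0>0$, put $B=B_0I^{1/3}$, and let $f(y)=\max\{-B,\min(y,B)\}$. Define

$$
V_i=\sum_{u\in\text{stratum }i}\frac{w(Z_u,D_u)\,f(Y_u)}{p_u(Z_u)} ,\qquad b=\max\{1,\ \bar nB\max|w|/p_0\}. \tag{2}
$$

**Theorem 2 (Inference for an identified subgroup).** Under Assumption 1, let $P$ be computed from (2).

(a) For every $I\ge 2$ and every population satisfying $H_F$, $P$ is exactly uniform. For every population satisfying $H_B$, $\Pr(P\le\alpha)\le\alpha$.

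(b) Suppose Condition 1 in Supplemental Material A.1 holds, so that fourth moments are bounded and the scores do not degenerate. Then

$$
P-\{1-\Phi(T)\}\to0\quad\text{in probability},
$$

where $T$ is computed from the untruncated scores. Under $H_N$, both $P$ and $1-P$ are asymptotically valid p-values at every level below $1/2$. If $I^{-1/2}\sum_{u:\,g_u\in\mathcal C}(\tau_u-\lambda_0)\to\infty$, then $P\to0$ in probability.

**Remark 1 (Confidence sets).** The set $\{\lambda_0:\alpha/2<P(\lambda_0)<1-\alpha/2\}$ covers a constant subgroup effect with probability exactly $1-\alpha$, however few members there are. Without constancy, $\{\lambda_0:P(\lambda_0)>\alpha\}$ covers the largest effect among members with probability at least $1-\alpha$. Stacking the scores of several subgroups and using $P^\chi$ gives an exact joint region for their constant effects.

**Remark 2 (Sampled strata).** Suppose the strata are independent draws from a superpopulation and $|Y_u|\le B_0$. If the superpopulation average effect in the subgroup is $\lambda_0$, the scores have mean zero. Then $P$ is exactly uniform under arbitrary effect heterogeneity.

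**Remark 3 (Removing the randomization).** Let $\gamma=1/(2+\log I)$, and let $q$ be the lower $(1-\gamma)$-quantile of $P$ given the data. The nonrandomized p-value $\min\{1,q/(1-\gamma)\}$ is valid whenever $P$ is. It has the same asymptotic behavior as $P$ in Theorem 2(b).

### 4.3 Inference under biased randomization

**Definition 3.** The assignments have *bias at most* $\Gamma\ge1$ if the following holds for each $i$. Given the assignments in all other strata, the law $\pi_i^*$ of $\boldsymbol Z_i$ has the same support as $\pi_i$, and the values of $\pi_i^*/\pi_i$ on that support differ by a factor of at most $\Gamma$.

This includes the partly biased randomization scheme of Chen et al. (2025). It also permits bias within pairs and dependence between strata. Following Fogarty (2020), let $\rho(v)=v-\frac{\Gamma-1}{\Gamma+1}|v|$.

**Theorem 3 (Sensitivity analysis).** Suppose the assignments have bias at most $\Gamma$ relative to a design satisfying Assumption 1. Compute $P$ from the scores $\rho(V_i)$, with $V_i$ as in (2) and bound $2b$. Then $P$ is valid under $H_B$ for every $I\ge2$. Under Condition 1, $P-\{1-\Phi(T_\Gamma)\}\to0$ in probability, where $T_\Gamma$ is the studentized statistic of the transformed untruncated scores.

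### 4.4 Which hypotheses can be tested exactly?

We now leave the IV model briefly. Let each unit have a *schedule* $s_u:\mathcal Z\to\mathcal O$, where $\mathcal O$ is a measurable space, and suppose we observe $Z_u$ and $s_u(Z_u)$. A *unit-level hypothesis* says that every $s_u$ lies in a given nonempty set $\mathcal H$. The hypothesis $H_F$ is an example, with observations $(D_u,Y_u)$.

For a bounded measurable function $h$ on $\mathcal Z\times\mathcal O$, write $h[s]=\sum_zh(z,s(z))$.

**Definition 4.** The function $h$ is *cancelling* if $h[s]=0$ for every $s\in\mathcal H$.

The *average power at* $Q$ is the power averaged over populations whose schedules are independent draws from $Q$.

**Theorem 4 (Characterization of exact testability).** Let $\mathcal H$ be any unit-level hypothesis.

(a) Draw the schedules independently from laws $Q_1,\dots,Q_N$, with $E_{Q_u}h[s]=0$ for every $u$ and every cancelling $h$. In every design, every exact test then has average power $\alpha$. In particular, it has power $\alpha$ at each population with $h[s_u]=0$ for all $u$ and all cancelling $h$.

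(b) If $E_Qh[s]\ne0$ for some cancelling $h$, then every sequence of designs satisfying Assumption 1 with $I\to\infty$ admits exact tests whose average power at $Q$ tends to one.

The same dichotomy holds for valid tests, using bounded $h$ with $h[s]\le0$ on $\mathcal H$. Average power is at most $\alpha$ if $E_Qh[s]\le0$ for all such $h$, and can tend to one otherwise.

Imputation is one source of cancelling functions: if $s(z)=s(z')$, then $f(s(z))-f(s(z'))=0$. Proposition 1 is another. For latent subgroups it accounts for everything that exact tests can detect.

Call a sequence of tests of $H_F$ *uniformly consistent* if, for every $c>0$, its power tends to one uniformly over populations with all $|y_u(d)|\le1$ and $N^{-1}\sum_{u:\,g_u\in\mathcal C}(\tau_u-\lambda_0)\ge c$.

**Theorem 5 (Exact testability is identification).** Fix any IV model and any latent subgroup.

(a) Let $Q$ be a law of $(g,y)$ with $g\in\mathcal G$. Suppose that

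$$
E_Q\big[\ell(g)\{f(y(1))-f(y(0))\}\big]=0\quad\text{for all }\ell\in\mathcal L\text{ and all bounded measurable }f. \tag{3}
$$

Then every exact test of $H_F$, in every design, has average power $\alpha$ at $Q$. Under Assumption 1, a single sequence of exact tests has average power tending to one at every $Q$ that violates (3). If $\mathcal L=\{0\}$, every exact test has power $\alpha$ at every population in the model.

(b) The following are equivalent.

- (i) The subgroup is identified.
- (ii) Every sequence of designs satisfying Assumption 1 with $I\to\infty$ admits uniformly consistent exact tests of $H_F$.
- (iii) Some sequence of designs with $N\to\infty$ admits uniformly consistent valid tests of $H_F$.

### 4.5 Two hypotheses without useful exact tests

Two features of $H_F$ might look dispensable. It makes (1) vanish for every $f$, rather than only for linear $f$. It also does so for each unit, rather than only on average. Neither can be dropped.

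**Theorem 6.** The following hold in every design.

(a) Let $\mathcal O=\mathbb R$ and $|\mathcal Z|\ge2$, and let $\mathcal H$ be a linear subspace of $\mathbb R^{\mathcal Z}$. Unless $s(z)=c\,s(z')$ on $\mathcal H$ for some $z\ne z'$ and some constant $c$, every exact test has power $\alpha$ at every population.

(b) In any IV model with binary outcomes, consider an exact test of $H_N$ with $\lambda_0=0$. Take any population, and form a second one by interchanging $r_u(0)$ and $r_u(1)$ for all members. The two powers add up to $2\alpha$. Hence the power never exceeds $2\alpha$.

By (a), imputation is necessary for exact tests of linear hypotheses. For example, the no-interaction hypothesis $s(11)-s(10)-s(01)+s(00)=0$ in a $2\times2$ experiment has no nontrivial exact test when outcomes range over $\mathbb R$. Both parts concern exactness. Conservative tests may still be powerful, as those of Sudijono et al. (2026) illustrate.

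## 5 Revisiting nested and factorial instruments

**The pair-of-pairs design.** With the switcher weights, the untruncated scores (2) are four times those of Chen et al. (2025). Thus $T$ and $T_\Gamma$ are the statistics in their Theorems 2 and 5. The weights $w(1_a)=1$, $w(0_a)=-1$, $w(1_b)=w(0_b)=0$ give the always-complier statistics in their Theorems 1 and 4.

Each of these four tests therefore has a counterpart that agrees with it asymptotically and is valid in finite samples under $H_F$ and $H_B$. For switchers, no restriction is placed on effects in the other five principal strata.

If it is known that nobody is an always-taker under one version and a never-taker under the other, $H_F$ makes the version irrelevant, and a classical conditional test is also available. This is the case under one-sided noncompliance. Theorem 2 does not need that knowledge.

**Nestedness is necessary.** Write a type as $(t_a,t_b)$, where each entry is $\mathsf N$ (never-taker), $\mathsf C$ (complier) or $\mathsf A$ (always-taker). Every $\ell\in\mathcal L$ has the additive form $x(t_a)+x'(t_b)$.

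In the nested model, $\ell$ must vanish at $(\mathsf N,\mathsf N)$ and $(\mathsf A,\mathsf N)$. Hence $\ell(\mathsf N,\mathsf C)=\ell(\mathsf A,\mathsf C)$, and $\mathcal L$ is spanned by the switcher indicator. Exact tests therefore detect precisely a difference between the switchers' two adjusted outcome distributions. The same calculation gives $\mathcal L=\{0\}$ for either kind of switcher taken alone.

Now permit one non-nested type $(\mathsf C,t)$ with $t\in\{\mathsf N,\mathsf A\}$. Then $\ell(\mathsf C,t)=\ell(\mathsf C,\mathsf C)=0$ forces $x'(t)=x'(\mathsf C)$, so $\ell$ vanishes on switchers too. By Theorem 5, every exact test for switchers becomes powerless.

**Factorial experiments.** Suppose uptake of each of several binary factors depends monotonically on that factor's encouragement alone. To compare treatment combinations $d^1$ and $d^0$ among units who comply on every factor, take

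$$
w(z,d^1)=\prod_j(2z_j-1)(2d^1_j-1),\qquad w(z,d^0)=-\prod_j(2z_j-1)(2d^0_j-1).
$$

The sums in Definition 2 factor into products of complier indicators. Theorems 2 and 3 thus apply to the perfect compliers of Blackwell and Pashley (2023), whatever the effects among partial compliers.

## 6 Summary and discussion

Exact design-based inference does not require imputing missing outcomes. It requires a bounded function of a unit's responses that cancels across assignments. In IV models, such functions come from the same weights that identify subgroup effects. Every identified subgroup consequently has the two guarantees previously available for compliers: exactness under a constant effect, and asymptotic validity for the average effect.

Three limitations remain. First, the tuning in Section 4.1 was chosen for a short proof. Its convergence rate is slow, and we have not studied its power numerically. The proof of exactness applies to any stock of counts at least two chosen from the pilot, and in one dimension Orabona's (2026) exact test can be applied to the scores (2) under $H_F$.

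Second, the finite-sample guarantees for a fixed population concern $H_F$ and $H_B$. Theorem 6(b) shows that exactness cannot be extended to $H_N$ without giving up consistency.

Third, the hypothesis that always-compliers and switchers share an unknown constant effect is not unit-level. It can be tested validly by checking whether the joint region of Remark 1 meets the diagonal. We do not claim that this test is exact or efficient.

## Supplemental Material A: Proofs

### A.1 Regularity conditions and lemmas

Asymptotic statements refer to sequences of finite populations with $I\to\infty$. Both the populations and $\lambda_0$ may change with $I$.

**Condition 1.** The average $N^{-1}\sum_u\{y_u(0)^4+y_u(1)^4\}$ is bounded. For some $c>0$, the scores (2) satisfy $\Pr(\sum_iV_i^2\ge cI)\to1$.

We use three standard facts.

**Lemma 1.**

(i) The total of a simple random sample of size $m$ from numbers $x_1,\dots,x_I$ has variance at most $(m/I)\sum_ix_i^2$.

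(ii) A hypergeometric variable $K$ with mean $\kappa>0$ satisfies $\Pr(K\le\kappa-t)\le e^{-t^2/(2\kappa)}$ for $t\ge0$ (Chernoff's bound, with Hoeffding, 1963, Theorem 4).

(iii) Let $W_j$ be independent centered vectors in $\mathbb R^\nu$ whose sum has identity covariance. On convex sets, the law of the sum differs from the standard normal law by at most $C_\nu\sum_jE|W_j|^3$ (Bentkus, 2005).

**Lemma 2 (Deletion).** Let all counts in $k'$ be at least two, and let $k''$ result from reducing the count of $v$ by one. The characteristic functions of $X(k')$ and $X(k'')$ satisfy

$$
\psi_{k''}(t)=\psi_{k'}(t)\,(1-\mathrm i\,t^\top v).
$$

If $\nu=1$, then $F_{k''}(x)=F_{k'}(x)+vF_{k'}'(x)$ for every $x$.

*Proof.* In law, $X(k')=X(k'')+vE$ with $E$ an independent standard exponential. This gives the first identity. When $\nu=1$, both sums contain a difference $b(E_1-E_2)$, so both have bounded continuous densities. Integration by parts gives

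$$
F_{k'}(x)=\int_0^\infty F_{k''}(x-vt)e^{-t}\,dt
=F_{k''}(x)-v\int_0^\infty F_{k''}'(x-vt)e^{-t}\,dt .
$$

The last integral is $F'_{k'}(x)$. ∎

### A.2 Proof of Theorem 1

**Part (a).** Condition on the order and the rounded pilot scores. This fixes $k$.

Given also the earlier rounded scores, the next $\xi_i$ has mean zero. Indeed, the conditioning involves only other strata and independent auxiliary variables, and rounding preserves means. The decision to stop is made before $\xi_i$ is seen.

By Lemma 2, the characteristic function of the current sum at any fixed $t$ is a bounded martingale. Therefore $E\psi_{k^*}(t)=\psi_k(t)$, and $X^*$ has the same conditional law as $X(k)$. This law has a density, since the stock includes a multiple of every coordinate vector. Both p-values are therefore uniform.

Now let $\nu=1$ and let the conditional means be nonpositive. By Lemma 2, the current distribution function at any fixed $x$ is a supermartingale. Thus $\Pr(X^*\le x)\le F_k(x)$ conditionally on the pilot. The function $F_k$ is continuous and strictly increasing, so we may take $x=F_k^{-1}(\alpha)$.

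**Part (b).** Constants $C$ depend only on $M$ and $\nu$. We may assume that $I$ is large enough that $\delta\le1/2$ and $m/I\le\min(2\delta,3/4)$.

*Step 1: Rounding.* Each coordinate $x$ moves by at most $\delta(1+|x|)$. Hence, surely,

$$
\sum_i(|\xi_i|^2+|\xi_i|^4)\le CI,\qquad \Big\|\sum_i\xi_i\xi_i^\top-A\Big\|\le C\delta I .
$$

The rounding errors are independent and centered, so $E|\sum_i\xi_i-S|^2\le C\delta^2I$.

The grid satisfies $|\mathcal A_1|\le C\delta^{-1}\log I$ and $\sum_{x\in\mathcal A_1}x^2\le4b^2/\delta$. Therefore

$$
|\mathcal A|\le C(\delta^{-1}\log I)^\nu,\qquad \sum_{v\in\mathcal A}|v|^2\le Cb^2\delta^{-\nu}(\log I)^{\nu-1}. \tag{4}
$$

*Step 2: The stock suffices.* Condition on all rounded scores, and let $L_v$ count those equal to $v$. Then $K_v$ is hypergeometric with mean $\kappa_v=mL_v/I$. By Lemma 1(ii), with probability at least $1-I^{-2}$,

$$
K_v\ge\kappa_v-2(\kappa_v\log I)^{1/2}\ge(1-\delta)\kappa_v-\delta^{-1}\log I .
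$$

This implies $k_v\ge L_v+2$. By (4) and a union bound, depletion stops early with probability at most $|\mathcal A|I^{-2}\le C\eta$.

*Step 3: Little stock is left.* Write $k_v=IK_v/\{(1-\delta)m\}+e_v$, where $0\le e_v\le C\delta^{-2}\log I$. Since $\Omega=\sum_vk_vvv^\top$,

$$
\Omega=\frac{I}{(1-\delta)m}\sum_{\rm pilot}\xi_i\xi_i^\top+\sum_ve_vvv^\top .
$$

By (4) and $\delta^{-(\nu+3)}=I^{1/3}$, the last sum has norm at most $CI^{2/3}\delta^{-(\nu+2)}(\log I)^\nu=C\eta I$.

Apply Lemma 1(i) entrywise. It shows that $(I/m)\sum_{\rm pilot}\xi_i\xi_i^\top$ differs from $\sum_i\xi_i\xi_i^\top$ by at most $CI/\sqrt m\le C\delta I$ in expected norm. With Step 1, this gives

$$
E\|\Omega-A\|\le C\eta I. \tag{5}
$$

Let $\mathcal E$ be the event that depletion does not stop early and $\|\Omega-A\|\le I/(2M)$. By Step 2, (5) and Markov's inequality, $\Pr(\mathcal E^c)\le C\eta$.

Let $S'=\sum_{\rm nonpilot}\xi_i$. On $\mathcal E$, given the order and the rounding, $X^*$ has mean $\mu-S'$ and covariance $\Omega-\sum_{\rm nonpilot}\xi_i\xi_i^\top$. The expected norm of this matrix is at most $C\eta I$, by (5), Step 1 and $E\sum_{\rm pilot}|\xi_i|^2\le C\delta I$.

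Lemma 1(i) and Step 1 also give $E|S'-(1-m/I)S|^2\le C\delta I$. Hence the error $e=X^*-\mu+(1-m/I)S$ satisfies

$$
E(|e|^2\mathbb 1_{\mathcal E})\le C\eta I. \tag{6}
$$

*Step 4: Normal approximation.* On $\mathcal E$, we have $\|\Omega^{-1/2}\|\le CI^{-1/2}$ and $\sum_vk_v|\Omega^{-1/2}v|^2=\nu$. By Lemma 1(iii), the law of $\Omega^{-1/2}(X(k)-\mu)$ is within $Cb/\sqrt I\le CI^{-1/6}$ of standard normal on convex sets.

Let $H(x)=\Pr(\chi^2_\nu\ge x^2)$ for $x\ge0$. Both $\Phi$ and $H$ are Lipschitz. On $\mathcal E$, it follows that, with errors at most $C(I^{-1/6}+I^{-1/2}|e|)$,

$$
P\approx\Phi\big(-(1-m/I)\Omega^{-1/2}S\big),\qquad P^\chi\approx H\big((1-m/I)|\Omega^{-1/2}S|\big).
$$

On $\mathcal E$ we also have $(1-\epsilon)A\preceq\Omega\preceq(1+\epsilon)A$, with $\epsilon=M\|\Omega-A\|/I\le1/2$. Therefore $(1-m/I)|\Omega^{-1/2}S|=\theta|A^{-1/2}S|$ for some $\theta\ge1/5$ with $|\theta-1|\le C(\delta+\epsilon)$.

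Multiplying the argument of $\Phi$ or $H$ by such a $\theta$ changes its value by at most $C|\theta-1|$. This holds because $x\Phi'(x)$ and $xH'(x)$ are bounded. Combining these bounds with (5), (6) and $\Pr(\mathcal E^c)\le C\eta$ proves the claim for $P^\chi$. It also proves

$$
E|P-\Phi(-\tilde T)|\le C\eta^{1/2},\qquad \tilde T=S/\sqrt A. \tag{7}
$$

Finally, $T=\tilde T\{(I-1)/(I-\tilde T^2)\}^{1/2}$. If $|\tilde T|\le I^{1/4}$, the factor in braces is $1+O(I^{-1/2})$. Otherwise $T$ and $\tilde T$ have the same sign and both exceed $I^{1/4}$ in absolute value. In either case $|\Phi(T)-\Phi(\tilde T)|\le CI^{-1/2}$. ∎

### A.3 Proof of Theorem 2 and Remark 3

The scores are independent. By (1),

$$
EV_i=\sum_{u\in\text{stratum }i,\ g_u\in\mathcal C}\{f(y_u(1))-f(y_u(0))\}. \tag{8}
$$

This is zero under $H_F$. It is nonpositive under $H_B$, because $f$ is nondecreasing. Theorem 1(a) gives part (a).

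Under Condition 1, $|y_u(0)|$ and $|y_u(1)|$ are at most $CI^{1/4}$. For large $I$ no term is truncated, and $\sum_iV_i^4\le CI$ surely. Theorem 1(b) applies on the event $A\ge cI$, whose probability tends to one. This gives the asymptotic equivalence.

For large $I$, (8) gives $ES=\sum_{u:\,g_u\in\mathcal C}(\tau_u-\lambda_0)$. Also $\operatorname{Var}(A)\le CI$, so $A/EA\to1$ in probability, and $\operatorname{Var}(S)\le EA\le CI$.

Under $H_N$, pass to a subsequence along which $\operatorname{Var}(S)/EA\to\sigma^2\in[0,1]$. Then $\tilde T$ converges in law to $N(0,\sigma^2)$. This follows from Lyapunov's theorem if $\sigma>0$ and from Chebyshev's inequality if $\sigma=0$. Together with (7), it gives asymptotic validity in both tails.

If $ES/\sqrt I\to\infty$, Chebyshev's inequality gives $\tilde T\to\infty$ in probability, so $P\to0$.

For Remark 3, $q\le t$ holds exactly when $\Pr(P\le t\mid\text{data})\ge1-\gamma$. Markov's inequality gives $\Pr(q\le t)\le t/(1-\gamma)$, which is the claimed validity.

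For data satisfying the hypotheses of Theorem 1(b), the conditional probability that $|P-\{1-\Phi(T)\}|>\varepsilon$ is at most $C\eta^{1/2}/\varepsilon$. For large $I$ this is below $\gamma$, and then $|q-\{1-\Phi(T)\}|\le\varepsilon$. Since $\gamma\to0$, the equivalence follows. ∎

### A.4 Proof of Theorem 3

Condition on the other strata. For some $c>0$, we have $c\le\pi_i^*/\pi_i\le\Gamma c$ on the support of $\pi_i$. Write $v^+$ and $v^-$ for positive and negative parts, so that $\rho(v)=2(v^+-\Gamma v^-)/(\Gamma+1)$. Under $H_B$, (8) gives

$$
E_{\pi_i^*}(V_i^+-\Gamma V_i^-)\le\Gamma c\,E_{\pi_i}V_i^+-\Gamma c\,E_{\pi_i}V_i^-=\Gamma c\,E_{\pi_i}V_i\le0 .
$$

Theorem 1(a) yields validity. Since $2|v|/(\Gamma+1)\le|\rho(v)|\le2|v|$, Theorem 1(b) applies as in Section A.3. That step did not use independence. ∎

### A.5 Proof of Theorem 4

**Part (a).** Let $\varphi$ be exact. We prove the following claim by induction on $j$: the average power is $\alpha$ when units $1,\dots,j$ are drawn from $Q_1,\dots,Q_j$ and the other units have arbitrary fixed schedules in $\mathcal H$. The case $j=0$ is exactness.

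Assume the claim for $j-1$, and fix $s_{j+1},\dots,s_N\in\mathcal H$. Define

$$
h(z,o)=E\big[(\varphi-\alpha)\mathbb 1\{Z_j=z\}\big],
$$

where unit $j$'s observation is set to $o$. The expectation is over the design and the first $j-1$ schedules.

The function $h$ is bounded and measurable. Moreover, $h[s]$ is the average power minus $\alpha$ when unit $j$ has schedule $s$. By the induction hypothesis, $h$ is cancelling. Therefore $E_{Q_j}h[s]=0$, which is the claim for $j$.

**Part (b).** Change the sign of $h$ if necessary so that $E_Qh[s]>0$. Use the scores

$$
V_i=\sum_{u\in\text{stratum }i}h(Z_u,s_u(Z_u))/p_u(Z_u).
$$

They are bounded by a constant. Under the hypothesis they are independent with mean zero, so the test $P\le\alpha$ is exact.

Under $Q$, $S/N\to E_Qh[s]>0$ in probability. Since $S^2/I\le A\le CI$, Theorem 1(b) applies with probability tending to one, and $\tilde T\to\infty$. Thus $P\to0$ in probability.

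For valid tests, the same two arguments apply with the equalities to zero replaced by inequalities. ∎

### A.6 Proof of Theorem 5

**Part (a).** Let $h$ be cancelling for $H_F$, and put $H_d(g,x)=\sum_{z:\,g(z)=d}h(z,d,x)$. A unit with type $g$ and adjusted outcomes $y$ has

$$
h[s]=\sum_dH_d(g,y(d)).
$$

If $g\notin\mathcal C$, this vanishes for all $y$, so each $H_d(g,\cdot)$ is constant.

If $g\in\mathcal C$, it vanishes whenever $y(1)=y(0)$. Hence $H_1(g,x)+H_0(g,x)$ does not depend on $x$. Subtracting the null schedule in which $y(1)$ is replaced by $y(0)$ gives $h[s]=H_1(g,y(1))-H_1(g,y(0))$.

For each fixed $x$, it follows that $w(z,d)=h(z,d,x)-h(z,d,0)$, for $d\in\{0,1\}$, is a weight system. Its function $\ell_x(g)=H_1(g,x)-H_1(g,0)$ vanishes outside $\mathcal C$, so $\ell_x\in\mathcal L$.

Expand $\ell_x=\sum_jf_j(x)\ell^{(j)}$ in a basis of $\mathcal L$. The coefficients $f_j$ are bounded and measurable. For every $g\in\mathcal G$ we obtain

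$$
h[s]=\sum_j\ell^{(j)}(g)\{f_j(y(1))-f_j(y(0))\}.
$$

Thus (3) implies $E_Qh[s]=0$ for every cancelling $h$. Theorem 4(a) gives both negative statements.

For the positive statement, choose a weight system $w^{(j)}$ for each basis element. Enumerate the cancelling functions $\pm w^{(j)}(z,d)\mathbb 1\{x\le t\}$ with $t$ rational. Use the first $\lfloor I/2\rfloor$ strata to select, among the first $\lceil\log I\rceil$ functions, the one with the largest total score. Apply the test of Section A.5, with that function, to the remaining strata. This is exact because strata are independent. For $I<4$, use the constant test $\alpha$.

If (3) fails, then for some $j$ the signed measures $E_Q[\ell^{(j)}(g)\mathbb 1\{y(d)\in\cdot\}]$, $d=0,1$, differ. Their distribution functions then differ at a rational point. So some function in the list has $E_Qh[s]=c>0$.

The listed functions are uniformly bounded. By Chebyshev's inequality and a union bound, the selected function has $E_Qh[s]\ge c/2$ with probability tending to one. The argument of Section A.5 then gives power tending to one.

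**Part (b).** Suppose (i) holds, and use the test of Theorem 2. Along any sequence of the populations in question, $ES\ge cN$ for large $I$ and $\operatorname{Var}(S)\le CI$. Since $A\ge S^2/I$, Condition 1 holds. Theorem 2(b) gives (ii). Clearly (ii) implies (iii).

Suppose (i) fails. Then, for $d^*=0$ or $d^*=1$, the function $\mathbb 1_{\mathcal C}$ is outside the span of the functions $g\mapsto\mathbb 1\{g(z)=d^*\}$, $z\in\mathcal Z$. Choose $x:\mathcal G\to[-1/2,1/2]$ orthogonal to all of these functions, with $\sum_{g\in\mathcal C}x(g)>0$.

Define two laws. Under both, $g$ is uniform on $\mathcal G$ and $y(d)=0$ for $d\notin\{0,1\}$.

- Under $Q_0$, $y(1)=y(0)$ is a fair Bernoulli variable independent of $g$.
- Under $Q_1$, given $g$, $y(d^*)$ is Bernoulli with probability $1/2+(2d^*-1)x(g)$, and $y(1-d^*)$ is fair.

By orthogonality, for each $z$ the pair $(g(z),y(g(z)))$ has the same law under $Q_0$ and $Q_1$. The data therefore have the same law in any design. Populations drawn from $Q_0$ satisfy $H_F$, so every valid test has average power at most $\alpha$ at $Q_1$.

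Under $Q_1$, however, $N^{-1}\sum_{u:\,g_u\in\mathcal C}(\tau_u-\lambda_0)$ converges in probability to $|\mathcal G|^{-1}\sum_{g\in\mathcal C}x(g)>0$. Uniform consistency would force the average power to one. Hence (iii) fails. ∎

### A.7 Proof of Theorem 6

**Part (a).** We use the finite-difference argument familiar from the Darmois–Skitovich theorem (see Kagan, Linnik and Rao, 1973).

Let $h$ be cancelling and fix $z_0$. For each $z\ne z_0$, the functional $s\mapsto s(z_0)$ on $\mathcal H$ is not a multiple of $s\mapsto s(z)$. So there is $t_z\in\mathcal H$ with $t_z(z)=0$ and $t_z(z_0)=1$.

Fix $c\in\mathbb R$. In the identity $\sum_zh(z,s(z))=0$ on $\mathcal H$, take successive differences along $ct_z$ for all $z\ne z_0$. The difference along $ct_z$ removes the term indexed by $z$. What remains says that the difference of order $|\mathcal Z|-1$ and step $c$ of $h(z_0,\cdot)$ vanishes everywhere.

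Thus $j\mapsto h(z_0,x+jc)$ is a polynomial on the integers. It is bounded, so it is constant. Since $c$ and $z_0$ were arbitrary, every $h(z,\cdot)$ is constant. These constants sum to zero, so $h[s]=0$ for every schedule $s$. Theorem 4(a) applies.

**Part (b).** Fix all types, and all outcomes except $r_u(0)$ and $r_u(1)$ of members. For a member, put $\sigma_u=r_u(1)+r_u(0)-1$. Then $(\sigma_u,\tau_u)$ is one of $(\pm1,0)$ and $(0,\pm1)$.

Under any assignment, the data involve at most one of $r_u(0)$ and $r_u(1)$. Each of these is binary and affine in $(\sigma_u,\tau_u)$. The power minus $\alpha$ therefore has an expansion

$$
\sum_{U,W}c_{U,W}\prod_{u\in U}\sigma_u\prod_{u\in W}\tau_u \tag{9}
$$

over disjoint sets $U$ and $W$ of members.

We show by induction on even values of $|W|$ that $c_{U,W}=0$. Fix $U$ and $W$ with $|W|$ even. On $W$, choose signs $\tau_u$ that sum to zero. Outside $W$, take $\tau_u=0$ and arbitrary signs $\sigma_u$. Every such population satisfies $H_N$, as does the one with $\tau$ replaced by $-\tau$. So (9) vanishes at all of them.

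Multiply (9) by $\prod_{u\in U}\sigma_u$, and average over the signs $\sigma_u$ and over $\pm\tau$. This yields

$$
\sum_{W'\subseteq W,\ |W'|\text{ even}}c_{U,W'}\prod_{u\in W'}\tau_u=0 .
$$

Terms with $W'\ne W$ vanish by the induction hypothesis, so $c_{U,W}=0$.

Consequently (9) is odd in $\tau$. Interchanging $r_u(0)$ and $r_u(1)$ for all members fixes $\sigma$ and reverses $\tau$. The two powers therefore sum to $2\alpha$. ∎
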